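\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Long-time market shares in P\'olya urns with arbitrary feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a non-linear P\'olya urn, agents attract new customers with probabilities given by feedback functions of their current sizes. Exact criteria are known for strong monopoly and for the emergence of a permanent leader, whereas the market shares have been understood only for regular feedback. We classify their limits for arbitrary feedback functions, which may be non-monotone and may differ between agents. Coexistence obeys a zero-one law, and we give necessary and sufficient conditions for convergence to deterministic and to random positive shares. For equal feedback we obtain the full phase diagram. It contains a new phase, which occurs even for non-decreasing feedback, where chance decides between weak monopoly and perpetual oscillation. We also determine all laws of random limits under coexistence. For non-decreasing feedback such a law is Dirichlet only in the affine case, which corrects a statement in the literature. A central step is a necessary and sufficient condition for the strong law of a pure birth process with arbitrary rates.
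\end{abstract}

\section{Introduction}

Consider several messaging services that compete for users. A service gains appeal with every person who joins it, but it may also suffer from congestion, or improve abruptly once it can afford new infrastructure. Following Arthur \cite{Arthur}, we summarize such effects in a feedback function $F_i$, and let each newcomer choose service $i$ with probability proportional to $F_i(X_i)$, where $X_i$ is its current number of users. The basic question is how the market is divided in the long run. Do the shares settle? If they do, can several competitors survive, and is the outcome fixed by the feedback or by early accidents?

Two coarser questions about this urn have been answered for all feedback functions. Rubin's theorem \cite{Davis} decides whether one agent eventually receives every customer. For equal feedback, the results of \cite{Khanin,Oliveira,Iyer} decide whether the lead changes only finitely often. For the shares themselves, the most general results we know are those of Gottfried and Grosskinsky \cite{GG}, who stress that feedback can hardly be measured and should therefore be restricted as little as possible. Their conditions are sufficient ones, and they require pointwise control of $F_i$, for instance the existence of $\lim F_i(k)/k$. Here we drop all such assumptions and find conditions that are also necessary.

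Section \ref{sec:model} contains the model, earlier results and our two main theorems. Section \ref{sec:single} treats the growth of a single agent and proves the strong law on which the classification rests. In Section \ref{sec:pairs} we compare agents, prove the main theorems and give examples. The laws of random limits are identified in Section \ref{sec:laws}.

\section{The non-linear P\'olya urn}\label{sec:model}

\subsection{Basic definitions and background}

Fix $A\ge2$, functions $F_i\colon\N\to(0,\infty)$ for $i\in[A]=\{1,\dots,A\}$, and $X(0)\in\N^A$. In each step one coordinate of $X(n)$ increases by one, and coordinate $i$ is chosen with probability $F_i(X_i(n))/\sum_jF_j(X_j(n))$. The market shares are $\chi_i(n)=X_i(n)/\sum_jX_j(n)$, and $\chi(\infty)$ is their limit when it exists. We study the events of \emph{weak monopoly} and \emph{coexistence},
\[
wMon_i=\{\chi_i(n)\to1\},\qquad Coex=\{\chi(\infty)\text{ exists and is not a vertex of the simplex}\}.
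\]

Let $\tau_i(l)$ be independent exponential variables with rates $F_i(l)$. For real $x>0$ put
\[
S_i(x)=\sum_{l<x}\tau_i(l),\qquad a_i(x)=\sum_{l<x}\frac1{F_i(l)},\qquad v_i(x)=\sum_{l<x}\frac1{F_i(l)^2},
\]
where such sums for agent $i$ always start at $l=X_i(0)$. The birth process of agent $i$ and its deterministic counterpart are
\[
\Xi_i(t)=\max\{k\in\N: S_i(k)\le t\},\qquad m_i(t)=\max\{k\in\N: a_i(k)\le t\}.
\]
By Rubin's exponential embedding \cite{Davis}, we can take $X$ to be the jump chain of $(\Xi_1,\dots,\Xi_A)$. If $a_i(\infty)<\infty$ for some $i$, then almost surely one agent receives all but finitely many customers. As this settles the matter, \textbf{we assume throughout that $a_i(\infty)=\infty$ for all $i$}. Then $X_i(n)/X_j(n)$ and $\Xi_i(t)/\Xi_j(t)$ have the same limit points.

We say that agent $i$ satisfies (Q) if
\begin{equation}\tag{Q}
\sum_k\frac1{F_i(k)^2}<\infty .
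\end{equation}
In that case the martingale $S_i(x)-a_i(x)$ converges almost surely to a centred variable $U_i$. Each $U_i$ contains an independent exponential summand. Hence, for any group of such agents, the vector of differences between the $U_i$ and one fixed $U_j$ has an everywhere positive density.

When (Q) fails we need to measure the fluctuations of $S_i$. For $x>X_i(0)$ and $z>X_j(0)$ define
\begin{equation}\label{eq:I}
I_{ij}(x,z)=\sup_{0\le\theta<\min_{l<x}F_i(l)}\bigg\{\sum_{l<x}\log\Big(1-\frac\theta{F_i(l)}\Big)+\sum_{l<z}\log\Big(1+\frac\theta{F_j(l)}\Big)\bigg\}.
\end{equation}
This is the Chernoff exponent of the event that $j$ reaches $z$ before $i$ reaches $x$. For $i=j$ it refers to two independent copies. Given $r,y>0$, let $N_{ij}(r,y)$ be the number of dyadic intervals $[2^n,2^{n+1})$, $n\in\mathbb Z$, that contain $v_i(rx)+v_j(x)$ for some $x$ with $I_{ij}(rx,x)\le y$. Set
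\[
\kappa_{ij}(r)=\limsup_{y\to\infty}\frac{\log N_{ij}(r,y)}y\in[0,\infty].
\]
So $\kappa_{ij}(r)$ compares the number of opportunities for overtaking with their cost. It vanishes if both agents satisfy (Q).

\begin{definition}\label{def:types}
Agent $i$ is \emph{of type D} (for deterministic) if
\[
a_i(\lambda x)-a_i(x)\xrightarrow{x\to\infty}\infty\quad\text{and}\quad\kappa_{ii}(1/\lambda)=0\qquad\text{for all }\lambda>1 .
\]
In this case we put $c_i=0$ and $Z_i=1$. It is \emph{of type R} (for random) if it satisfies (Q) and there is $c_i\in(0,\infty)$ with
\[
a_i(\lambda x)-a_i(x)\xrightarrow{x\to\infty}\frac{\log\lambda}{c_i}\qquad\text{for all }\lambda>1 .
\]
In this case we put $Z_i=e^{-c_iU_i}$. We write $i\sim j$ if each of $i,j$ is of type D or R and $m_i(t)/m_j(t)$ has a limit in $(0,\infty)$.
\end{definition}

These are deterministic conditions on the feedback. We will see that the type does not depend on $X_i(0)$, so we also speak of the type of $F_i$. If $\inf F_i>0$, in particular for non-decreasing feedback, the condition on $\kappa_{ii}$ reduces to the simple series test \eqref{eq:test} below.

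\subsection{Review of previous results}

For equal feedback, (Q) is equivalent to the emergence of a permanent leader. This was shown for power functions in \cite{Khanin}, for feedback bounded from below in \cite{Oliveira}, and in general by Iyer \cite{Iyer}. If (Q) fails, every weak ordering of the agents recurs \cite{BI}. These results concern the sign of $X_i-X_j$ and do not determine the ratio $X_i/X_j$.

Limits of shares were first studied by stochastic approximation \cite{Hill,AEK}, where the transition probabilities have to be asymptotically a function of the shares. The embedding allowed \cite{GG} to go further in two situations.
\begin{enumerate}
\item If $F_i(k)a_i(k)$ is bounded above by a multiple of $k$ and below by a multiple of $k^p$ for some $p>1/2$, then $\Xi_i/m_i\to1$, which gives the asymptotic shares \cite[Theorem 4.3, Corollary 4.5]{GG}.
\item For equal feedback with (Q) and $F(k)/k\to c$, there are equal shares if $c=0$, random positive shares if $0<c<\infty$, and a weak monopoly if $c=\infty$ \cite[Corollary 5.3]{GG}.
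\end{enumerate}
The description of a birth process through the delay $U_i$ goes back to Waugh \cite{Waugh} and Barbour \cite{Barbour}. Waugh already distinguished explosive, asymptotically continuous and oscillatory growth for processes with increasing rates.

\subsection{Main contributions of this paper}

We begin with equal feedback $F_1=\dots=F_A=F$. Define
\[
\vartheta=\lim_{\lambda\to\infty}\limsup_{x\to\infty}\sum_{x\le l<\lambda x}\frac1{F(l)}\in[0,\infty]\qquad\text{and, under (Q),}\qquad T_i=U_i-\sum_{l=1}^{X_i(0)-1}\frac1{F(l)} .
\]

\begin{theorem}\label{thm:equal}
For every $F$ with $\sum_k1/F(k)=\infty$ and every $X(0)$, exactly one of the following holds.
\begin{enumerate}
\item $F$ is of type D. Then $\chi(n)\to(1/A,\dots,1/A)$ almost surely.
\item $F$ is of type R with constant $c$. Then $\chi_i(n)\to e^{-cT_i}/\sum_je^{-cT_j}$ almost surely.
\item $F$ satisfies (Q) and $\vartheta<\infty$. Then, up to null sets,
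\[
wMon_i=\{T_i+\vartheta<T_j\text{ for all }j\ne i\},
\]
and $\chi(n)$ does not converge outside these events. The probability of convergence is one if $\vartheta=0$, and lies strictly between zero and one if $\vartheta>0$.
\item None of these conditions holds. Then $\chi(n)$ almost surely does not converge.
\end{enumerate}
In particular, a weak monopoly occurs almost surely if and only if
\[
\sum_k\frac1{F(k)^2}<\infty\qquad\text{and}\qquad\sum_{l=k}^{2k}\frac1{F(l)}\xrightarrow{k\to\infty}0 .
\]
\end{theorem}

Thus weak monopoly, unlike strong monopoly and leadership, has no zero-one law. Example \ref{ex:factorial} shows this for a non-decreasing $F$. For general feedback functions, write $i\succ j$ if $X_i(n)/X_j(n)\to\infty$ almost surely, and put
\[
\vartheta_{ij}=\lim_{r\to\infty}\limsup_{x\to\infty}\big(a_i(rx)-a_j(x)\big)\in[-\infty,\infty].
\]

\begin{theorem}\label{thm:general}
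Let $F_1,\dots,F_A$ be arbitrary with $\sum_k1/F_i(k)=\infty$ for all $i$.
\begin{enumerate}
\item $\P(Coex)\in\{0,1\}$. The value is one if and only if there is $B\subset[A]$ with $|B|\ge2$ such that $i\sim j$ for all $i,j\in B$, and $i\succ j$ for all $i\in B$, $j\notin B$. All agents in $B$ then have the same $c_i$, hence the same type, and almost surely
\[
\chi_i(\infty)=\frac{w_iZ_i}{\sum_{j\in B}w_jZ_j}\quad\text{for }i\in B,\qquad\text{where}\quad w_i=\lim_{t\to\infty}\frac{m_i(t)}{\sum_{j\in B}m_j(t)} .
\]
In particular, $\chi(n)$ converges to an interior point of the simplex with positive probability if and only if $i\sim j$ for all $i,j$.
\item If $i\ne j$ both satisfy (Q), then $\{X_i/X_j\to\infty\}=\{U_j-U_i>\vartheta_{ij}\}$ up to a null set. Otherwise $\{X_i/X_j\to\infty\}$ has probability zero or one. The probability is then one if $\kappa_{ij}(r)<1$ for all $r$, and zero if $\kappa_{ij}(r)>1$ for some $r$.
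\end{enumerate}
\end{theorem}

Since $wMon_i=\bigcap_{j\ne i}\{X_i/X_j\to\infty\}$, part 2 also describes weak monopoly. There is one borderline that we do not resolve. If (Q) fails for $i$ or $j$ and $\max_r\kappa_{ij}(r)=1$, we prove the zero-one law but do not decide whether $i\succ j$. This gap does not affect Theorem \ref{thm:equal} or the criterion for interior limits.

Finally, Theorem \ref{thm:laws} lists all laws that occur for agents of type R, and shows that the limit law determines the values of the feedback functions up to their order and a common factor.

\section{Asymptotics of a single agent}\label{sec:single}

We omit the index when only one agent is involved, and write $d_\lambda(x)=a(\lambda x)-a(x)$. The main result of this section explains the names of the two types.

\begin{theorem}\label{thm:birth}
Let $\Xi'$ be an independent copy of $\Xi$.
\begin{enumerate}
\item If the agent is of type R, then $\Xi(t)/m(t)\to e^{-cU}$ almost surely.
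\item The following are equivalent: (a) the agent is of type D; (b) $\Xi(t)/m(t)\to1$ almost surely; (c) $\Xi(t)/\Xi'(t)\to1$ almost surely.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{sub:proof}. Its main difficulty is the case without (Q), where a single waiting time may be comparable to the sum of all earlier ones, so that no Gaussian approximation is available. We use log-concavity instead.

\subsection{Inversion and log-concavity}

\begin{lemma}\label{lem:inv}
Let each of $b_1,b_2$ be one of the functions $S_i$ or $a_i$, and let $n_1,n_2$ be the corresponding $\Xi_i$ or $m_i$. For $r>0$ and $u\in\R$,
\[
n_1(t+u)\ge rn_2(t)\text{ for all large }t\quad\Longleftrightarrow\quad b_1(rx)\le b_2(x)+u\text{ for all large }x .
\]
\end{lemma}

\begin{proof}
We have $n_k(t)\ge x$ if and only if $b_k(x)\le t$. Take $t=b_2(x)$ for one implication and $x=n_2(t)$ for the other.
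\end{proof}

Take $b_1=b_2=a$, $u>0$ and $\lambda>1$. Then $m(t+u)\ge\lambda m(t)$ eventually if and only if $d_\lambda\le u$ eventually, and the same holds with both inequalities reversed. So for $c\in[0,\infty)$, with $1/0=\infty$,
\begin{equation}\label{eq:inv}
d_\lambda(x)\to\frac{\log\lambda}c\ \text{ for all }\lambda>1\quad\Longleftrightarrow\quad\frac{m(t+u)}{m(t)}\to e^{cu}\ \text{ for all }u\in\R .
\end{equation}
Under (Q), the lemma also shows that almost surely, for every $\epsilon>0$,
\begin{equation}\label{eq:sandwich}
m(t-U-\epsilon)\le\Xi(t)\le m(t-U+\epsilon)\qquad\text{for all large }t .
\end{equation}

Let $W$ be a finite sum of independent exponential variables with signs, and let $\sigma^2>0$ be its variance. We use the following standard facts \cite[Section 5]{LV}. The density $f$ of $W$ and the tail $G(u)=\P(W>u)$ are log-concave, and
\begin{equation}\label{eq:lc}
\sup f\le1/\sigma,\qquad\P(W\ge\E W)\ge1/e,\qquad\P(W\le\E W)\ge1/e .
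\end{equation}
The next lemma is a form of the comparison between tails and Cram\'er transforms of log-concave laws due to Brazitikos and Chasapis \cite{BC}.

\begin{lemma}\label{lem:lc}
Suppose that both signs occur in $W$. Let $G(w)=e^{-y}$ and $h=f(w)/G(w)$. Then
\[
\E e^{shW}\le\frac{e^{shw-sy}}{1-s}\quad\text{for }0<s<1,\qquad\text{and}\qquad\frac1{4\sigma}\le h\le\frac{e^y}\sigma\quad\text{if }y\ge2 .
\]
\end{lemma}

\begin{proof}
The density is continuous and positive, and $-\log G$ is convex with slope $h$ at $w$. Hence $G(u)\le e^{-y-h(u-w)}$ for all $u$. So $W$ is stochastically smaller than $w+(E-y)/h$ with $E$ standard exponential, which gives the first claim. The upper bound on $h$ follows from \eqref{eq:lc}. By Chebyshev's inequality the points where $G=3/4$ and $G=1/4$ are at most $4\sigma$ apart. Both lie to the left of $w$ if $y\ge2$, so convexity gives $h\ge(\log3)/(4\sigma)$.
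\end{proof}

\subsection{Overtaking without condition (Q)}

The following proposition uses blocks of doubling variance, as in the classical proofs of the law of the iterated logarithm (see \cite{Petrov}).

\begin{proposition}\label{prop:cross}
Suppose that $i\ne j$ do not both satisfy (Q). Fix $r>0$ and let $W(x)=S_i(rx)-S_j(x)$. Then $L=\limsup_{x\to\infty}W(x)$ is almost surely $-\infty$ or almost surely $+\infty$. The first case holds if $\kappa_{ij}(r)<1$, and the second if $\kappa_{ij}(r)>1$.
\end{proposition}

\begin{proof}
We consider only those $x$ for which both sums are non-empty. The process $W$ has independent increments, and its variance $\sigma(x)^2=v_i(rx)+v_j(x)$ tends to infinity. For any $z$, the variable $L$ is the sum of $W(z)$ and an independent term. So \eqref{eq:lc} gives $\P(|L|\le C)\le2C/\sigma(z)\to0$, and Kolmogorov's zero-one law proves the first claim.

Write $\kappa=\kappa_{ij}(r)$ and $I(x)=I_{ij}(rx,x)$, so that $e^{-I(x)}=\inf_{\theta\ge0}\E e^{\theta W(x)}$. The blocks $B_n=\{x:2^n\le\sigma(x)^2<2^{n+1}\}$ are bounded, and each involves only finitely many distinct variables $W(x)$. For non-empty $B_n$ let $y_n=\min_{B_n}I$. Then $N(y):=N_{ij}(r,y)=\#\{n:y_n\le y\}$.

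\emph{The case $\kappa<1$.} Choose $\epsilon>0$ with $\kappa<1-3\epsilon$. Only finitely many blocks have $y_n<2$, and we consider any other block. For $x\in B_n$ choose $w$ with $\P(W(x)>w)=e^{-y_n}$. Chernoff's bound shows that $w\le0$. Take $h$ from Lemma \ref{lem:lc}, and let $\theta(x)$ be the integer power of $1-\epsilon$ with $(1-\epsilon)^2<\theta(x)/h\le1-\epsilon$. The lemma gives
\[
\E e^{\theta(x)W(x)}\le\epsilon^{-1}e^{-(1-2\epsilon)y_n},
\]
and its bounds on $h$ show that $\theta(x)$ takes at most $C_\epsilon y_n$ values on $B_n$. For each such value $\theta$, the variables $e^{\theta W(x)}/\E e^{\theta W(x)}$, indexed by the $x\in B_n$ with $\theta(x)=\theta$, form a martingale of mean one. Doob's inequality and a union bound yield
\[
\P\big(W(x)\ge0\text{ for some }x\in B_n\big)\le C_\epsilon\epsilon^{-1}y_ne^{-(1-2\epsilon)y_n}.
\]
This is summable in $n$, because $N(y)\le e^{(1-3\epsilon)y}$ for large $y$. By the Borel--Cantelli lemma $L\le0$, so $L=-\infty$.

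\emph{The case $\kappa>1$.} Choose $s<1$ and $\kappa'$ with $1/s<\kappa'<\kappa$. Lemma \ref{lem:lc} with $w=0$ shows that
\[
I(x)\le y\quad\Longrightarrow\quad\P(W(x)>0)\ge\delta:=(1-s)^{1/s}e^{-y/s}.
\]
Fix $z_0$, take a large $y$ with $N(y)\ge e^{\kappa'y}$, and put $q=\lceil1/\delta\rceil$. Among the blocks beyond $z_0$ with $y_n\le y$, keep every $\lceil4\log_2(1/\delta)+1\rceil$-th one. Since $qy=o(e^{\kappa'y})$, we find $z_0<z_1<\dots<z_q$ with
\[
\P(W(z_k)>0)\ge\delta\quad\text{and}\quad\sigma(z_k)\ge\delta^{-2}\sigma(z_{k-1})\qquad\text{for }1\le k\le q .
\]
Let $Y_k=W(z_{k-1})-\E W(z_{k-1})$ and $W_k=W(z_k)-Y_k$. The $W_k$ are independent. Moreover $W_k$ is independent of $Y_k$ and has variance at least $\sigma(z_k)^2/4$. By \eqref{eq:lc}, the symmetric difference of $\{W_k>0\}$ and $\{W(z_k)>0\}$ has probability at most $2\E|Y_k|/\sigma(z_k)\le2\delta^2$. Therefore
\[
\P\big(W(x)>0\text{ for some }x>z_0\big)\ge1-(1-\delta+2\delta^2)^q-2q\delta^2 .
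\]
The right-hand side tends to $1-1/e$ as $y\to\infty$. Since $z_0$ was arbitrary, $\P(L\ge0)>0$, and so $L=+\infty$.
\end{proof}

For two copies of the same agent the borderline $\kappa=1$ is harmless, because the exponent improves under scaling. Write $I=I_{ii}$ and $\kappa(\lambda)=\kappa_{ii}(1/\lambda)$ for the rest of this section. For $z\ge x$, formula \eqref{eq:I} reads
\begin{equation}\label{eq:Iii}
I(x,z)=\sup_\theta\bigg\{\sum_{l<x}\log\Big(1-\frac{\theta^2}{F(l)^2}\Big)+\sum_{x\le l<z}\log\Big(1+\frac\theta{F(l)}\Big)\bigg\}.
\end{equation}
Let $N_\lambda(y)$ be the number of dyadic intervals that contain $v(x)$ for some $x$ with $I(x,\lambda x)\le y$.

\begin{lemma}\label{lem:scale}
We have $\kappa(\lambda)=\limsup_{y\to\infty}y^{-1}\log N_\lambda(y)$, and $\kappa(\lambda^M)\le\kappa(\lambda)/M$ for all $M\in\N$. Consequently, if $\kappa$ is bounded on $(1,\infty)$, then it vanishes there.
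\end{lemma}

\begin{proof}
For $\theta=1/(2\sqrt{v(x)})$ we have $\prod_{l<x}(1-\theta^2/F(l)^2)\ge3/4$, so
\begin{equation}\label{eq:Ilow}
I(x,z)\ge\log\frac34+\sum_{x\le l<z}\log\Big(1+\frac1{2F(l)\sqrt{v(x)}}\Big).
\end{equation}
The exponential of the last sum is at least $1+\theta\sqrt{v(z)-v(x)}\ge\theta\sqrt{v(z)}$. Hence
\begin{equation}\label{eq:var}
v(z)\le8e^{2I(x,z)}v(x).
\end{equation}
If $I(x,\lambda x)\le y$, then $v(x)$ and $v(x)+v(\lambda x)$ are therefore at most $O(y)$ dyadic intervals apart. This proves the first claim.

Next, $I$ is superadditive: $I(x,z)\ge I(x,x')+I(x',z)$ for $x\le x'\le z$. To see this, take admissible $\theta_1,\theta_2$ for the two terms on the right, and use $\theta=\max(\theta_1,\theta_2)$ on the left. The first sum in \eqref{eq:Iii} is non-positive and decreases in $x$, so its value on the left is at least the sum of its two values on the right. The same is true of the second sum, which increases in $\theta$.

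If $I(x,\lambda^Mx)\le y$, it follows that $I(z,\lambda z)\le y/M$ for some $z=\lambda^kx$ with $0\le k<M$. Also $v(x)\le v(z)\le8e^{2y}v(x)$ by \eqref{eq:var}. So $N_{\lambda^M}(y)\le(3y+5)N_\lambda(y/M)$, which is the second claim. The third follows from $\kappa(\lambda)\le\kappa(\lambda^{1/M})/M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:birth}}\label{sub:proof}

Part 1 follows from \eqref{eq:inv} and \eqref{eq:sandwich}. In part 2, (b) clearly implies (c). Conversely, if (c) holds, Fubini's theorem provides a deterministic function $g$, namely a typical path of $\Xi'$, with $\Xi/g\to1$ almost surely. For $k=m(t)$ we have $a(k)\le t<a(k+1)$, so \eqref{eq:lc} gives
\[
\P(\Xi(t)\ge k)\ge\P(S(k)\le a(k))\ge1/e,\qquad\P(\Xi(t)\le k)\ge\P(S(k+1)\ge a(k+1))\ge1/e .
\]
This forces $g/m\to1$, which is (b). By Lemma \ref{lem:inv} and symmetry, (c) is also equivalent to the statement that, for every $\lambda>1$,
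\begin{equation}\label{eq:ev}
S(x)\le S'(\lambda x)\quad\text{for all large }x,\text{ almost surely.}
\end{equation}

Under (Q) we have $S'(\lambda x)-S(x)=d_\lambda(x)+U'-U+o(1)$. Since $U-U'$ is unbounded, \eqref{eq:ev} holds if and only if $d_\lambda\to\infty$. As $\kappa$ vanishes under (Q), this is (a).

Now suppose that (Q) fails. Then (a) implies \eqref{eq:ev} by Proposition \ref{prop:cross}. Conversely, \eqref{eq:ev} gives $\kappa(\lambda)\le1$ for all $\lambda>1$ by the same proposition, and Lemma \ref{lem:scale} improves this to $\kappa(\lambda)=0$. In particular $N_\lambda(y)$ is always finite. Since $v(x)\to\infty$, we get $I(x,\lambda x)\to\infty$. Finally $I(x,\lambda x)\le F(X(0))\,d_\lambda(x)$ by \eqref{eq:Iii}, so $d_\lambda\to\infty$. \qed

\medskip
Changing the initial value shifts $\Xi$ by a finite random time and $m$ by a constant time. For type D we have $m(t+u)/m(t)\to1$ by \eqref{eq:inv}, so such shifts preserve (b). Hence type D does not depend on the initial value, and for type R this is clear from the definition. Multiplying $F$ by $\alpha>0$ is a linear time change, which preserves the type and multiplies $c$ by $\alpha$.

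\subsection{Criteria for type D}

\begin{corollary}\label{cor:crit}
\begin{enumerate}
\item Let $\inf F>0$. Then $F$ is of type D if and only if, for all $\lambda>1$, we have $d_\lambda(x)\to\infty$ and
\begin{equation}\label{eq:test}
\sum_{n\in\mathbb Z}\ \sup_{x:\,2^n\le v(x)<2^{n+1}}\exp\Big(-\frac{d_\lambda(x)^2}{v(x)}\Big)<\infty\qquad(\sup\emptyset=0).
\end{equation}
\item If $F(k)/k$ is non-increasing and tends to zero, then $F$ is of type D.
\item If $C^{-1}k^\alpha\le F(k)\le Ck^\beta$ with $\beta<1$ and $\beta-\alpha<1/2$, then $F$ is of type D.
\end{enumerate}
\end{corollary}

Part 2 covers every non-increasing $F$, however fast it decays.

\begin{proof}
1. Write $d=d_\lambda(x)$, $v=v(x)$ and $f=\inf F$. In \eqref{eq:Iii}, use $\log(1+u)\le u$ for an upper bound and $\theta=\min(f/2,d/(8v))$ for a lower bound. This gives
\begin{equation}\label{eq:gauss}
\min\Big(\frac{fd}8,\frac{d^2}{32v}\Big)\le I(x,\lambda x)\le\frac{d^2}{4v}.
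\end{equation}
For type D, the upper bound shows that only $e^{o(y)}$ terms in \eqref{eq:test} exceed $e^{-y}$, so the series converges. Conversely, if it converges, then $O(e^y)$ terms are at least $e^{-y}$. By the lower bound, $I(x,\lambda x)\le y$ implies $v\le y$ or $d^2/v\le Ky$, where $K=\max(32,64/f^2)$. So $\kappa(\lambda)\le K$ for all $\lambda$, and Lemma \ref{lem:scale} applies.

In parts 2 and 3 we have $F(k)/k\to0$, so $d_\lambda\to\infty$. It suffices to bound $N_\lambda(y)$ by a polynomial. Constants may depend on $F$ and $\lambda$.

2. The function $g(k)=k/F(k)$ is non-decreasing. Put $\phi(x)=g(\lceil x\rceil)/\sqrt{v(x)}$. By \eqref{eq:Ilow}, $I(x,\lambda x)\ge C^{-1}\min(x,\phi(x))-1$ for large $x$. So for large $y$, the bound $I(x,\lambda x)\le y$ implies $x\le C'y$ or $\phi(x)\le C'y$. Let $K=\lceil(2C'y)^2\rceil$. If $x>K$, then the second alternative holds and
\[
v(x)-v(K)\le g(\lceil x\rceil)^2\sum_{l\ge K}l^{-2}\le\frac{2(C'y)^2}K\,v(x)\le\frac{v(x)}2 .
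\]
Thus $v(K)\le v(x)\le2v(K)$, and $N_\lambda(y)\le K+2$.

3. Choose $\delta>\max(0,1/2-\alpha)$ with $\delta+\beta<1$. Then $v(x)=O(x^{2\delta})$, and \eqref{eq:Ilow} bounds $I(x,\lambda x)$ from below by a positive power of $x$ for large $x$. So $I(x,\lambda x)\le y$ leaves only polynomially many values of $\lceil x\rceil$.
\end{proof}

\section{Coexistence and weak monopoly}\label{sec:pairs}

\subsection{Pairs of agents}

The next result shows that two agents can keep a stable ratio only if each of them grows regularly on its own. Under (Q) we use the argument behind Karamata's characterization theorem \cite[Section 1.4]{BGT}.

\begin{proposition}\label{prop:pair}
For $i\ne j$, the probability that $\Xi_i(t)/\Xi_j(t)$ has a limit in $(0,\infty)$ is one if $i\sim j$, and zero otherwise.
\end{proposition}

\begin{proof}
If $i\sim j$, convergence follows from Theorem \ref{thm:birth}. Assume now that the probability is positive.

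First suppose that $i$ and $j$ do not both satisfy (Q). By Lemma \ref{lem:inv} and Proposition \ref{prop:cross}, the event $\{\Xi_i\ge r\Xi_j\text{ eventually}\}$ has probability zero or one for each $r$. So $\liminf\Xi_i/\Xi_j$ is almost surely constant, and by symmetry so is the $\limsup$. Hence $\Xi_i/\Xi_j\to\rho$ almost surely for a constant $\rho\in(0,\infty)$. The same holds for an independent copy $\Xi_i'$ in place of $\Xi_i$, and therefore $\Xi_i/\Xi_i'\to1$. By Theorem \ref{thm:birth}, agent $i$ is of type D, and likewise agent $j$. It follows that $m_i/m_j\to\rho$.

Now let both agents satisfy (Q). Put $g_i=\log m_i$, $g_j=\log m_j$, and let $\varphi^+(u)$ and $\varphi^-(u)$ be the $\limsup$ and $\liminf$ of $g_i(t+u)-g_j(t)$ as $t\to\infty$. These are non-decreasing functions with values in $[-\infty,\infty]$. Since $V=U_j-U_i$ has a density, it is almost surely a continuity point of both. Then \eqref{eq:sandwich} gives
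\[
\limsup_{t\to\infty}\log\frac{\Xi_i(t)}{\Xi_j(t)}=\varphi^+(V),\qquad\liminf_{t\to\infty}\log\frac{\Xi_i(t)}{\Xi_j(t)}=\varphi^-(V).
\]
So $E=\{u:\varphi^+(u)=\varphi^-(u)\in\R\}$ has positive Lebesgue measure. The set of $h$ for which $g_i(t+h)-g_i(t)$ has a finite limit is an additive group that contains $E-E$. By Steinhaus' theorem it contains an interval, so it equals $\R$. The limit is additive and non-decreasing in $h$, hence equal to $ch$ for some $c\in[0,\infty)$.

For any $u\in E$, the difference
\[
g_i(t)-g_j(t)=\big(g_i(t+u)-g_j(t)\big)-\big(g_i(t+u)-g_i(t)\big)
\]
now has a finite limit. Consequently $g_j(t+h)-g_j(t)\to ch$ as well. By \eqref{eq:inv}, both agents are of type D if $c=0$ and of type R if $c>0$. Thus $i\sim j$.
\end{proof}

Applied to two copies of one agent, this answers the question of when a birth process can be normalized at all.

\begin{corollary}
There is a deterministic function $g$ such that $\Xi(t)/g(t)$ has a limit in $(0,\infty)$ with positive probability if and only if $F$ is of type D or R. In that case $g=m$ works almost surely.
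\end{corollary}

\subsection{Proof of Theorem \ref{thm:general} and Theorem \ref{thm:equal}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We start with part 2. By Lemma \ref{lem:inv},
\[
\{X_i/X_j\to\infty\}=\bigcap_{r\in\N}\{S_i(rx)\le S_j(x)\text{ for all large }x\}.
\]
The events on the right decrease in $r$, also for real $r$. If $i$ and $j$ do not both satisfy (Q), the claims follow from Proposition \ref{prop:cross}. If they do, put $\ell(r)=\limsup_x(a_i(rx)-a_j(x))$, which increases to $\vartheta_{ij}$. Then $\limsup_x(S_i(rx)-S_j(x))=\ell(r)+U_i-U_j$. So our event lies between $\{U_j-U_i>\vartheta_{ij}\}$ and $\{U_j-U_i\ge\vartheta_{ij}\}$, and these differ by a null set.

If $i$ is of type D or R and $\ell(r)>-\infty$ for some $r$, then $\ell(\lambda r)\ge\ell(r)+c_i^{-1}\log\lambda$ for all $\lambda>1$. So $\vartheta_{ij}\in\{-\infty,\infty\}$ for such $i$. We conclude that
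\begin{equation}\label{eq:01}
\P(X_i/X_j\to\infty)\in\{0,1\}\qquad\text{whenever $i$ is of type D or R.}
\end{equation}

For part 1, suppose that $\P(Coex)>0$. Then there is a set $B$ with $|B|\ge2$ such that, with positive probability, $\chi(n)$ converges to a point whose support is exactly $B$. Proposition \ref{prop:pair} gives $i\sim j$ for $i,j\in B$, and \eqref{eq:01} gives $i\succ j$ for $i\in B$, $j\notin B$. Conversely, given such a set $B$, Theorem \ref{thm:birth} yields almost sure convergence to the stated limit. By \eqref{eq:inv}, $i\sim j$ implies $c_i=c_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Both types have $\vartheta=\infty$, so the four cases are mutually exclusive. Let $a$ and $m$ belong to the initial value $1$, and put $s_i=a(X_i(0))$. Then $a_i(x)=a(x)-s_i$ and $m_i(t)=m(t+s_i)$ for large arguments. If $F$ is of type D or R, then $m_i/m\to e^{cs_i}$ by \eqref{eq:inv}, and Theorem \ref{thm:birth} gives cases 1 and 2.

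Otherwise $\P(Coex)=0$ by Theorem \ref{thm:general}, and the only possible limits are vertices. Under (Q) we have $\vartheta_{ij}=\vartheta-s_i+s_j$, so almost surely $X_i/X_j\to\infty$ if and only if $T_j-T_i>\vartheta$. The differences of the $T_i$ have an everywhere positive density. This gives case 3, and it gives case 4 when $\vartheta=\infty$.

If (Q) fails, note that $S_i(x)-S_j(x)$ has bounded mean. By \eqref{eq:lc}, its $\limsup$ exceeds $-\infty$ with probability at least $1/e$, so it is $+\infty$ by Proposition \ref{prop:cross}. Hence weak monopoly has probability zero. Finally, $\vartheta=0$ is equivalent to $\sum_{l=k}^{2k}1/F(l)\to0$.
\end{proof}

\subsection{Examples and unequal fitness}

\begin{example}\label{ex:factorial}
Let $F(k)$ be the smallest factorial that is at least $k$. This function is non-decreasing. The block $(j-1)!<k\le j!$ contributes $1-1/j$ to $\sum1/F$ and at most $1/j!$ to $\sum1/F^2$. So there is no strong monopoly, and (Q) holds.

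If $F(\lceil x\rceil)=j!$, the terms with $l\le j!$ contribute at most $1-1/\lambda+o(1)$ to $d_\lambda(x)$, and this value is attained for $x=j!/\lambda$. The other terms contribute at most $\lambda/(j+1)$. Hence $\vartheta=1$. For two agents with equal initial values, one of them becomes a weak monopolist if $|U_1-U_2|>1$, and the shares oscillate forever if $|U_1-U_2|<1$. Both events have positive probability.
\end{example}

\begin{example}
The gap $1/2$ in Corollary \ref{cor:crit} is sharp, even for non-decreasing feedback. Let $0<\alpha<1/2$ and $\beta=\alpha+1/2$. Put $x_1=2$ and $x_{j+1}=x_j^{\beta/\alpha}$, and set $F(1)=1$ and $F(k)=x_j^\beta$ for $x_j\le k<x_{j+1}$. Then $k^\alpha\le F(k)\le k^\beta$. For large $j$ we have $v(x_j)\ge x_j^{1-2\alpha}/2$ and $d_2(x_j)\le2x_j^{1/2-\alpha}$, so both (Q) and \eqref{eq:test} fail. Although the agents are identical and the feedback is sublinear, the shares almost surely do not converge.
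\end{example}

\begin{example}
Perturb the classical urn by noise. Let $F_i(k)=k/\zeta_i(k)$ with i.i.d.\ positive $\zeta_i(k)$, and fix a typical realization. Suppose that $\mu=\E\zeta<\infty$. The law of large numbers gives $d_\lambda\to\mu\log\lambda$. Truncating $\zeta_i(k)$ at $k$ shows that $\sum_k\zeta_i(k)^2/k^2$ and $\sum_k(\zeta_i(k)-\zeta_j(k))/k$ converge. So all agents are of type R and $a_i-a_j$ converges, whence $i\sim j$. If $\mu=\infty$, then $\zeta_i(k)>k$ infinitely often and (Q) fails. Thus the shares have a random interior limit if and only if $\E\zeta<\infty$. Note that $F_i(k)/k$ has no limit unless the noise is constant.
\end{example}

Under coexistence, fitness parameters can only act through a power law.

\begin{corollary}
Let $F_i=\alpha_iF$, and let $m$ belong to $F$. The shares converge to an interior point for all choices of $\alpha_i>0$ if and only if $F$ is of type D and there is $\gamma\ge0$ with $m(\alpha t)/m(t)\to\alpha^\gamma$ for all $\alpha>0$. In that case $\chi_i(\infty)=\alpha_i^\gamma/\sum_j\alpha_j^\gamma$.
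\end{corollary}

\begin{proof}
For $F$ of type R, different $\alpha_i$ give different $c_i$, which excludes $i\sim j$. For type D we have $m_i(t)/m(\alpha_it)\to1$. By Theorem \ref{thm:general}, the condition is therefore that $m(\alpha t)/m(t)$ has a limit in $(0,\infty)$ for every $\alpha$. Such a limit is multiplicative and non-decreasing in $\alpha$, hence a power.
\end{proof}

\section{The laws of random limits}\label{sec:laws}

By Theorem \ref{thm:general}, a random limit under coexistence comes from a set $B$ of agents of type R with a common constant $c$. The other agents do not affect its law, so we take $B=[A]$. Dividing all feedback functions by $c$ does not change the urn, so we also take $c=1$. The law of $U_i$ depends only on the multiset $\cF_i=\{F_i(l):l\ge X_i(0)\}$, since
\begin{equation}\label{eq:law}
\chi_i(\infty)=\frac{w_ie^{-U_i}}{\sum_jw_je^{-U_j}},\qquad U_i=\sum_{f\in\cF_i}\frac{E_{i,f}-1}f
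\end{equation}
with independent standard exponential variables $E_{i,f}$. Put $\nu_i(s)=\sum_{f\in\cF_i,\,f\le s}1/f$.

\begin{theorem}\label{thm:laws}
\begin{enumerate}
\item The non-degenerate laws of interior limits of non-linear P\'olya urns are exactly the laws \eqref{eq:law}, where $w$ is any interior point of the simplex and the $\cF_i$ are any multisets of positive numbers with
\begin{equation}\label{eq:adm}
\sum_{f\in\cF_i}\frac1{f^2}<\infty\qquad\text{and}\qquad\liminf_{s\to\infty}\frac{\nu_i(s)}{\log s}\ge1 .
\end{equation}
\item The law \eqref{eq:law} determines $w$ and $\cF_1,\dots,\cF_A$.
\item If it is Dirichlet with parameters $\beta_i>0$, then $\cF_i=\{\beta_i,\beta_i+1,\beta_i+2,\dots\}$. In particular, for non-decreasing feedback functions the limit has this Dirichlet law if and only if $F_i(X_i(0)+k)=c(\beta_i+k)$ for some $c>0$ and all $i\in[A]$, $k\ge0$.
\end{enumerate}
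\end{theorem}

\begin{proof}
1. For type R with $c=1$ we have $a_i(2s)-a_i(s)\to\log2$, hence $a_i(s)/\log s\to1$. Since $a_i(s)\le\nu_i(s)+1$, condition \eqref{eq:adm} is necessary.

Conversely, let $w$ and the $\cF_i$ be given. By \eqref{eq:adm} there is a non-increasing function $\epsilon\colon[1,\infty)\to(0,1]$, tending to zero, such that
\[
(1-\epsilon(x))\log x-\log w_i\le\nu_i(x/2)\qquad\text{for all }i\text{ and all large }x .
\]
Put $b(x)=\int_1^x(1-\epsilon(s))\,ds/s\le(1-\epsilon(x))\log x$. Then $b(\lambda x)-b(x)\to\log\lambda$, and $1/(2k)\le b(k+1)-b(k)\le1/k$ for large $k$.

We take $X_i(0)=1$ and enumerate $\cF_i$ as $F_i(1),F_i(2),\dots$ so that the deficit
\[
D(k)=b(k)-\log w_i-a_i(k)
\]
tends to zero. If $D(k)>0$, let $F_i(k)$ be the smallest unused element. Otherwise let it be any unused element that is at least $2^k$. Both choices are possible, because $\cF_i$ is infinite and has finitely many elements below each level. For the same reason $F_i(k)\to\infty$.

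Let $k$ be large. If $D(k)>0$, then $a_i(k)<\nu_i(k/2)$, so some element of size at most $k/2$ is unused and $1/F_i(k)\ge2/k$. This gives the first of the two implications
\begin{align*}
D(k)>0\quad&\Longrightarrow\quad-1/F_i(k)\le D(k+1)\le D(k)-1/k,\\
D(k)\le0\quad&\Longrightarrow\quad D(k)+1/(3k)\le D(k+1)\le1/k,
\end{align*}
and the second follows from $1/F_i(k)\le2^{-k}$. Hence both rules are applied infinitely often, and every element of $\cF_i$ is used. Moreover $|D|$ decreases as long as the rule stays the same, and it is at most $\max(1/k,1/F_i(k))$ just after a switch. So $D(k)\to0$.

All agents are now of type R with $c_i=1$, and $a_i(x)-a_j(x)\to-\log(w_i/w_j)$. Lemma \ref{lem:inv} and \eqref{eq:inv} give $m_i/m_j\to w_i/w_j$. By Theorem \ref{thm:general} the limit has law \eqref{eq:law}.

2. For $i\ne j$ we have $\log(\chi_i(\infty)/\chi_j(\infty))=\log(w_i/w_j)+U_j-U_i$. The mean determines $w_i/w_j$. For imaginary $z$,
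\[
\frac1{\E e^{z(U_j-U_i)}}=\prod_{f\in\cF_j}\Big(1-\frac zf\Big)e^{z/f}\prod_{f\in\cF_i}\Big(1+\frac zf\Big)e^{-z/f}.
\]
By \eqref{eq:adm} the right-hand side is an entire function, so the law determines it everywhere. Its positive zeros, counted with multiplicity, form $\cF_j$.

3. The choice $F_i(X_i(0)+k)=\beta_i+k$ is the classical P\'olya urn. It is of type R with $c=1$, and its limit is Dirichlet with parameters $\beta_i$. Part 2 gives the first claim. The second follows because a multiset has at most one non-decreasing enumeration.
\end{proof}

\begin{example}
For equal feedback $F(k)=k+1/k$, the shares have a random interior limit, but its law is not Dirichlet. Corollary 5.3(2) of \cite{GG} states that the limit is Dirichlet whenever $F(k)/k\to c\in(0,\infty)$. The convergence asserted there is correct, but the identification of the law is not. It rests on the fact that a subset of agents again forms an urn, and this does not give the independence between relative and total shares that is needed to characterize the Dirichlet distribution.
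\end{example}

\end{document}
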